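\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\roman*)}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title[The Rank of Dense Signed Regular Matrices]{A Short Proof of the Rank Bound for Dense Signed Regular Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an $n\times n$ zero-one matrix with exactly $d$ ones in each row and column, and let $\Xi$ be a matrix of independent uniform signs. For uniformly random $A$ and $\min(d,n-d)\ge\lambda n$, Liang, Shi, Yu, and Yu proved that
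\[
\mathbf P\{\rank(A\circ\Xi)\le n-k\}\le e^{-cnk},\qquad 1\le k\le n,
\]
with $c=c(\lambda)>0$. We give a short, self-contained proof, which applies to every fixed $A$ with $d\ge\lambda n$. All values of $k$ follow from one first moment estimate: modulo a prime that is exponentially large in $d$, the kernel of $A\circ\Xi$ has bounded expected size.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

For integers $1\le d\le n$, write $\mathcal M_{n,d}$ for the family of $n\times n$ zero-one matrices with exactly $d$ ones in each row and each column. Given $A\in\mathcal M_{n,d}$ and an $n\times n$ matrix $\Xi=(\xi_{ij})$ of independent uniform signs, we study the real rank of the entrywise product $A\circ\Xi$. When $A$ is uniform on $\mathcal M_{n,d}$ and independent of $\Xi$, this product is a randomly signed random $d$-regular digraph.

For that model, Cook \cite{Cook} bounded the singularity probability by $O(d^{-1/4})$ when $d\ge C\log^2n$. Ferber, Jain, Luh, and Samotij \cite{FJLS} improved the bound to $\exp(-n^c)$ when $d$ is proportional to $n$.

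The case $d=n$ is the classical one of independent signs. Here the first exponential bound on the singularity probability is due to Kahn, Koml\'os, and Szemer\'edi \cite{KKS}, and the optimal rate to Tikhomirov \cite{Tikhomirov}. The bound $e^{-cnk}$ for corank at least $k$ was obtained by Rudelson \cite{Rudelson} for $k\le c\sqrt n$, and by Hunter, Kwan, Sauermann, and Sawhney \cite{HKSS} for all $k$. Polavarapu \cite{Polavarapu} extended it to independent entries whose atoms are bounded away from one.

Liang, Shi, Yu, and Yu \cite[Theorem~1.1]{LSYY} recently proved the bound $e^{-cnk}$ for the signed random regular model with $\min(d,n-d)\ge\lambda n$; see \cite{LYY} for the unsigned model. Their proof treats three ranges of $k$. For $k\ge C\log n$, it combines \cite{Polavarapu} with an asymptotic formula for $|\mathcal M_{n,d}|$. For bounded $k$, it uses a smallest singular value estimate, proved by means of least common denominators and nets. In between, it runs an induction on deleted rows, which needs a tail bound for the covering properties of the support and the relative anticoncentration inequality of \cite{HKSS}.

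We give a proof that needs none of these ingredients and treats all $k$ together. It also shows that the randomness of $A$ is unnecessary.

\begin{theorem}\label{thm:rank}
For each $\lambda\in(0,1]$ there is $c_{\ref{thm:rank}}=c_{\ref{thm:rank}}(\lambda)>0$ with the following property. Whenever $\lambda n\le d\le n$ and $A\in\mathcal M_{n,d}$,
\[
\mathbf P_\Xi\{\rank(A\circ\Xi)\le n-k\}\le e^{-c_{\ref{thm:rank}}nk},\qquad 1\le k\le n.
\]
\end{theorem}

\begin{remark}
Averaging over $A$ gives \cite[Theorem~1.1]{LSYY} in full, and taking $d=n$ gives \cite[Theorem~1.1]{HKSS}. The smallest singular value estimate \cite[Theorem~1.2]{LSYY} is neither used nor reproved here, apart from its singularity case, which is the case $k=1$ above.
\end{remark}

Theorem~\ref{thm:rank} follows by Markov's inequality from the next result. For an integer matrix $M$, let $\ker_pM$ be the kernel of its reduction modulo $p$.

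\begin{theorem}\label{thm:kernel}
There are absolute constants $C_{\ref{thm:kernel}},d_0\ge1$ with the following property. Let $d_0\le d\le n$, and let $p$ be a prime such that
\begin{equation}\label{eq:prime}
e^{d/1000}\le p\le 2e^{d/1000}.
\end{equation}
Then every $A\in\mathcal M_{n,d}$ satisfies
\[
\mathbf E_\Xi\,|\ker_p(A\circ\Xi)|\le C_{\ref{thm:kernel}}^{\,n/d}.
\]
\end{theorem}

Apart from Bertrand's postulate, Hall's marriage theorem, and the inequalities of H\"older and Jensen, everything we use is proved below.

\subsection{Proof strategy}

A matrix of corank $k$ has at least $p^k$ kernel vectors modulo $p$. Since $p$ is exponentially large, a bounded first moment gives the desired tail for every $k$. Counting kernel vectors modulo a prime is the method of Huang \cite{Huang} and M\'esz\'aros \cite{Meszaros} for regular graphs of fixed degree, and large primes were used for the present model in \cite{FJLS}.

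The expected size of the kernel is a sum, over $x\in\Fp^n$, of a product with one factor for each row. Each coordinate of $x$ occurs in exactly $d$ factors. Finner's form of H\"older's inequality \cite{Finner} therefore reduces Theorem~\ref{thm:kernel} to the case of a full $d\times d$ sign matrix. This is the only use of the support in the proof of that theorem. The same reduction to complete bipartite graphs is known for independent sets and homomorphisms from the work of Kahn \cite{Kahn} and Galvin and Tetali \cite{GT}; its derivation from Finner's inequality is due to Lubetzky and Zhao \cite{LZ}.

For the full matrix, we assign each vector $x$ to a subspace $W\ni x$, chosen by a maximization as in the extraction of spread families in \cite{ALWZ}. Maximality ensures that random vectors conditioned to lie in $W^\perp$ span it with probability bounded below. A tuple of vectors spans only one subspace, so this bounds a weighted count of the spaces $W$. We strengthen the count by making half of the vectors lazier. The basis counting and the use of lazy vectors come from Kahn, Koml\'os, and Szemer\'edi \cite{KKS}; see also Tao and Vu \cite{TV}.

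It remains to measure the gain from laziness. Proposition~\ref{prop:relative} does this for every subspace of $\Fp^d$, and takes the place of the inequality over $\mathbb Q$ in \cite[Proposition~2.1]{HKSS}. We prove it by applying Ginibre's correlation inequality \cite{Ginibre} along $O(\log p)$ dilations by $2$. This chaining is modeled on Bukh's argument for sums of dilates \cite{Bukh}. Related correlation and monotonicity inequalities for Gaussians on lattices were proved by Regev and Stephens-Davidowitz \cite{RSD}.

\subsection{Notation}

Logarithms are natural, $[n]:=\{1,\dots,n\}$, and $p$ is always an odd prime. On $\Fp^d$ we use the bilinear form $\langle z,u\rangle:=\sum_jz_ju_j$. Thus every subspace $W$ satisfies $\dim W^\perp=d-\dim W$ and $(W^\perp)^\perp=W$. The line through $x\ne0$ is $\Fp x$, and $\xi$ is a vector of $d$ independent uniform signs, read modulo $p$. For $u\in\Fp^d$, put
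\[
\theta_j(u):=\frac{2\pi u_j}{p}\in\bbR/2\pi\bbZ,\qquad
H(u):=\sum_{j=1}^d\bigl(1-\cos\theta_j(u)\bigr),\qquad
w(u):=e^{-H(u)/4}.
\]
We often use that $u\mapsto2u$ permutes every subspace of $\Fp^d$. A constant with a numerical subscript such as $c_{\ref{thm:rank}}$ belongs to the statement with that number.

\subsection{Organization}

Section~\ref{sec:prelim} introduces the comparison vectors and proves the inequalities of Finner and Ginibre in the forms we need. The gain from laziness is established in Section~\ref{sec:relative}. In Section~\ref{sec:proof} we count kernel vectors and deduce both theorems.

\section{Preliminaries}\label{sec:prelim}

We begin with a special case of Finner's inequality \cite{Finner}.

\begin{lemma}\label{lem:finner}
Let $T_1,\dots,T_n\subset[n]$, and suppose that each $j\in[n]$ lies in exactly $d$ of these sets. For any functions $g_i:\Fp^{T_i}\to[0,\infty)$,
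\[
\sum_{x\in\Fp^n}\prod_{i=1}^ng_i(x|_{T_i})
\le\prod_{i=1}^n\Bigl(\sum_{y\in\Fp^{T_i}}g_i(y)^d\Bigr)^{1/d}.
\]
\end{lemma}

\begin{proof}
Sum first over $x_n$. Exactly $d$ factors involve this variable. By H\"older's inequality, the sum is at most the product obtained by replacing each such factor $g_i$ with $(\sum_{x_n}g_i^d)^{1/d}$. This eliminates $x_n$ and preserves the sum of the $d$-th powers of each factor over its variables. Repeat with $x_{n-1},\dots,x_1$.
\end{proof}

Next we define two comparison vectors. Let $X\in\Fp^d$ have independent coordinates, each a sum of a Poisson number of independent uniform signs, where the Poisson mean is $1/4$. Define the lazier vector $Y$ in the same way with mean $1/8$. Their characteristic functions are $e^{-H/4}=w$ and $e^{-H/8}$. Orthogonality of characters gives, for every subspace $W\subset\Fp^d$,
\begin{equation}\label{eq:fourier}
\begin{aligned}
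\rho(W)&:=\mathbf P\{X\in W^\perp\}=\frac1{|W|}\sum_{u\in W}e^{-H(u)/4},\\
\sigma(W)&:=\mathbf P\{Y\in W^\perp\}=\frac1{|W|}\sum_{u\in W}e^{-H(u)/8}.
\end{aligned}
\end{equation}
In particular $\sigma(W)\ge\rho(W)$. We also put
\[
\Theta(W):=|W|\rho(W)=\sum_{u\in W}w(u).
\]
The term $u=0$ shows that $\Theta(W)\ge1$.

The first part of the following lemma is the usual Fourier bound of Hal\'asz \cite{Halasz}, and the second is Odlyzko's argument \cite{Odlyzko}.

\begin{lemma}\label{lem:basic}
The comparison vectors have the following properties.
\begin{enumerate}
\item $\mathbf P\{\langle\xi,x\rangle=0\}\le\rho(\Fp x)$ for every nonzero $x\in\Fp^d$.
\item $\mathbf P\{Y\in U\}\le(9/10)^{d-\dim U}$ for every subspace $U\subset\Fp^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $|\cos\theta|\le e^{-(\sin^2\theta)/2}=e^{-(1-\cos2\theta)/4}$,
\[
\mathbf P\{\langle\xi,x\rangle=0\}
=\frac1p\sum_{u\in\Fp x}\prod_{j=1}^d\cos\theta_j(u)
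\le\frac1p\sum_{u\in\Fp x}w(2u)=\rho(\Fp x).
\]
For (ii), a coordinate of $Y$ is zero with probability at least $e^{-1/8}$ and nonzero with probability at least $e^{-1/8}/8>1/10$. Hence its atoms are at most $9/10$. Some set of $\dim U$ coordinates determines all the others on $U$. Conditioning on these coordinates of $Y$ gives the bound.
\end{proof}

Let $\mathcal C$ be the cone of nonnegative linear combinations of the functions
\[
u\longmapsto\cos\bigl(2\pi\langle z,u\rangle/p\bigr),\qquad z\in\Fp^d.
\]
It contains the constant $1$ and is closed under products and under substitutions $u\mapsto au$ with $a\in\Fp$. It also contains $w$, which is a real characteristic function. For a subspace $W$, define the weighted average
\[
\mathbf E_W\,g:=\frac1{\Theta(W)}\sum_{u\in W}g(u)w(u).
\]
The next lemma is a case of Ginibre's inequality \cite{Ginibre}, and we follow his duplication argument.

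\begin{lemma}\label{lem:ginibre}
For every subspace $W\subset\Fp^d$ and all $g_1,g_2\in\mathcal C$,
\[
\mathbf E_W\,g_1\ge0,\qquad
\mathbf E_W[g_1g_2]\ge\mathbf E_W\,g_1\cdot\mathbf E_W\,g_2.
\]
\end{lemma}

\begin{proof}
The first inequality holds because $g_1w\in\mathcal C$ and every character sums to $0$ or $|W|$ over $W$. For the second, bilinearity lets us assume that $g_1=\cos\alpha_1$ and $g_2=\cos\alpha_2$, where $\alpha_1,\alpha_2:\Fp^d\to\bbR/2\pi\bbZ$ are additive. The difference of the two sides, multiplied by $2\Theta(W)^2$, is
\[
\sum_{u,v\in W}\bigl(g_1(u)-g_1(v)\bigr)\bigl(g_2(u)-g_2(v)\bigr)w(u)w(v).
\]
As $p$ is odd, $(u,v)=(a+b,a-b)$ is a bijective change of variables on $W\times W$. With $s(a):=\sin\alpha_1(a)\sin\alpha_2(a)$, the addition formula for the cosine turns the sum into
\begin{multline*}
4e^{-d/2}\sum_{a,b\in W}s(a)s(b)\exp\Bigl(\frac12\sum_{j=1}^d\cos\theta_j(a)\cos\theta_j(b)\Bigr)\\
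=4e^{-d/2}\sum_{r\ge0}\frac1{2^rr!}\sum_{j_1,\dots,j_r\in[d]}
\Bigl(\sum_{a\in W}s(a)\prod_{\ell=1}^r\cos\theta_{j_\ell}(a)\Bigr)^2\ge0.\qedhere
\end{multline*}
\end{proof}

\section{Relative anticoncentration modulo a prime}\label{sec:relative}

The number $\Theta(W)$ compares the probability that $X\in W^\perp$ with the same probability for a uniform vector. We show that when it is large, $Y$ is more likely than $X$ to lie in $W^\perp$ by a corresponding amount.

\begin{proposition}\label{prop:relative}
If $p\ge d$, then every subspace $W\subset\Fp^d$ satisfies
\[
\Theta(W)\le e\left(\frac{\sigma(W)}{\rho(W)}\right)^{160\log p}.
\]
\end{proposition}

\begin{proof}
Put $\eta:=\mathbf E_WH$. By \eqref{eq:fourier} and Jensen's inequality,
\begin{equation}\label{eq:jensen}
\frac{\sigma(W)}{\rho(W)}=\mathbf E_W\,e^{H/8}\ge e^{\eta/8}.
\end{equation}
We will bound $\Theta(W)$ in terms of $\eta$ by inserting factors, one dyadic scale at a time, until the sum defining it is bounded. Define
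\[
f(u):=\prod_{j=1}^d\cos^2\theta_j(u),\qquad
\varphi(u):=w(2u)f(u),\qquad
S_\ell:=\sum_{u\in W}w(u)\prod_{i=0}^{\ell-1}\varphi(2^iu).
\]
Thus $S_0=\Theta(W)$. Since $\cos^2\theta=(1+\cos2\theta)/2$, each factor of $f$ lies in $\mathcal C$, and so do $f$ and $\varphi$.

We first estimate $\mathbf E_W\varphi$. Let $s_j:=\mathbf E_W\sin^2\theta_j$. Lemma~\ref{lem:ginibre} gives $\mathbf E_W\cos2\theta_j\ge0$, so $s_j\le1/2$ and $1-s_j\ge e^{-2s_j}$. Also $\sum_js_j\le2\eta$, because $\sin^2\theta\le2(1-\cos\theta)$. Note that $w(2u)=\exp(-\frac12\sum_j\sin^2\theta_j(u))$. Repeated use of Lemma~\ref{lem:ginibre}, followed by Jensen's inequality, yields
\begin{equation}\label{eq:one-scale}
\mathbf E_W\varphi
\ge\mathbf E_W[w(2u)]\prod_{j=1}^d(1-s_j)
\ge\exp\Bigl(-\frac52\sum_{j=1}^ds_j\Bigr)\ge e^{-5\eta}.
\end{equation}

Now fix $\ell\ge0$ and substitute $v=2^\ell u$. The summand of $S_\ell$ becomes $w(v)g(v)$ for some $g\in\mathcal C$. Indeed, $g=1$ if $\ell=0$. If $\ell\ge1$, then $\varphi(2^{\ell-1}u)$ contains the factor $w(v)$, and all the other factors are dilates of $w$ or $f$. The summand of $S_{\ell+1}$ is then $w(v)g(v)\varphi(v)$. By Lemma~\ref{lem:ginibre} and \eqref{eq:one-scale},
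\begin{equation}\label{eq:chain}
S_{\ell+1}=\Theta(W)\,\mathbf E_W[g\varphi]
\ge\Theta(W)\,\mathbf E_W\,g\cdot\mathbf E_W\varphi
\ge e^{-5\eta}S_\ell.
\end{equation}

Finally, take $L:=\lceil2\log_2p\rceil\le4\log p$, and let $R,R'$ be independent and uniform on $\{0,\dots,2^L-1\}$. The binary digits of $R$ are independent, so $\prod_{i<L}\cos^2(2^i\theta)$ is the characteristic function of $2(R-R')$ at $\theta$. Hence
\[
\sum_{a\in\Fp}\prod_{i=0}^{L-1}\cos^2\Bigl(\frac{2\pi2^ia}{p}\Bigr)
=p\,\mathbf P\{R\equiv R'\ (\mathrm{mod}\ p)\}
\le\frac{p\lceil2^L/p\rceil}{2^L}\le1+\frac1p.
\]
Using $w\le1$ and extending the sum from $W$ to $\Fp^d$, we obtain
\[
S_L\le\sum_{u\in\Fp^d}\prod_{i=0}^{L-1}f(2^iu)\le\Bigl(1+\frac1p\Bigr)^d\le e.
\]
By \eqref{eq:chain}, $\Theta(W)=S_0\le e^{5\eta L}S_L\le e^{1+20\eta\log p}$. The proposition now follows from \eqref{eq:jensen}.
\end{proof}

\section{Proof of Theorems~\ref{thm:rank} and~\ref{thm:kernel}}\label{sec:proof}

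\subsection{Counting kernel vectors}

The sum in the next proposition is the expected size of the kernel of a $d\times d$ sign matrix modulo $p$.

\begin{proposition}\label{prop:count}
There are absolute constants $C_{\ref{prop:count}},d_0\ge1$ such that, for every $d\ge d_0$ and every prime $p$ satisfying \eqref{eq:prime},
\[
\sum_{x\in\Fp^d}\mathbf P\{\langle\xi,x\rangle=0\}^d\le C_{\ref{prop:count}}.
\]
\end{proposition}

\begin{proof}
Put
\[
m:=\lfloor d/2\rfloor,\qquad K:=p^{1/d}\ge e^{1/1000},\qquad
\beta:=\prod_{j\ge1}\bigl(1-e^{-j/1000}\bigr)>0.
\]
Since $\log p=d/1000+O(1)$ and $(9/10)^{d-m}\le e^{-d/20}$, we can choose $d_0\ge3$ so that
\begin{equation}\label{eq:parameters}
p\ge d,\qquad m\ge320\log p,\qquad (9/10)^{d-m}\le\frac1{2dp^2}.
\end{equation}

For each nonzero $x\in\Fp^d$, choose a subspace $W_x$ that maximizes $K^{\dim W}\rho(W)$ among all subspaces $W$ containing $x$. Let $\mathcal W_h$ be the set of chosen subspaces of dimension $h$. If $W=W_x\in\mathcal W_h$, comparison with the line $\Fp x$ gives
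\begin{equation}\label{eq:line}
\rho(\Fp x)\le K^{h-1}\rho(W).
\end{equation}
If $U$ is a subspace of codimension $j$ in $W^\perp$, then $U^\perp$ contains $x$ and has dimension $h+j$. Comparison with $U^\perp$ gives
\begin{equation}\label{eq:spread}
\mathbf P\{X\in U\}=\rho(U^\perp)\le K^{-j}\rho(W).
\end{equation}
These two properties lead to the following weighted count, which we prove afterwards.

\begin{claim}\label{clm:spaces}
For every $1\le h\le d$,
\[
\sum_{W\in\mathcal W_h}\Theta(W)^2\rho(W)^{d-h}\le\frac{2e^2}{\beta}.
\]
\end{claim}

At most $p^h$ vectors $x$ are assigned to a given $W\in\mathcal W_h$. By Lemma~\ref{lem:basic}(i) and \eqref{eq:line}, each has $\mathbf P\{\langle\xi,x\rangle=0\}^d\le p^{h-1}\rho(W)^d$. Their total contribution is therefore at most
\[
p^{2h-1}\rho(W)^h\cdot\rho(W)^{d-h}.
\]
If $h=1$, then $p^{2h-1}\rho(W)^h=\Theta(W)\le\Theta(W)^2$. If $h\ge2$, then
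\[
p^{2h-1}\rho(W)^h\le p^{2h-1}\rho(W)^2=\Theta(W)^2/p.
\]
Summing by Claim~\ref{clm:spaces} and adding the term $x=0$, we get
\[
\sum_{x\in\Fp^d}\mathbf P\{\langle\xi,x\rangle=0\}^d
\le1+\frac{2e^2}{\beta}\Bigl(1+\frac dp\Bigr)\le1+\frac{4e^2}{\beta}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:spaces}]
We may assume that $\mathcal W_h$ is nonempty. Let $W=W_x\in\mathcal W_h$. Since $p\rho(\Fp x)=\Theta(\Fp x)\ge1$ and $K^{h-1}\le p$, inequality \eqref{eq:line} gives $\sigma(W)\ge\rho(W)\ge p^{-2}$. By Lemma~\ref{lem:basic}(ii) and \eqref{eq:parameters},
\begin{equation}\label{eq:low-dim}
\mathbf P\{Y\in U\}\le\frac{\sigma(W)}{2d}
\qquad\text{for every subspace $U$ with }\dim U\le m.
\end{equation}
As $\mathbf P\{Y\in W^\perp\}=\sigma(W)$, it follows that $d-h=\dim W^\perp>m$.

Take independent vectors $Z_1,\dots,Z_{d-h}$, the first $m$ distributed as $Y$ and the others as $X$. Their law does not depend on $W$. Condition on values of $Z_1,\dots,Z_{i-1}$ that are linearly independent and lie in $W^\perp$, and call their span $U$. By \eqref{eq:low-dim} and \eqref{eq:spread},
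\[
\mathbf P\{Z_i\in W^\perp\setminus U\}\ge
\begin{cases}
\bigl(1-\frac1{2d}\bigr)\sigma(W),& i\le m,\\[1mm]
\bigl(1-K^{-(d-h-i+1)}\bigr)\rho(W),& m<i\le d-h.
\end{cases}
\]
Multiplying these bounds gives
\[
\mathbf P\{\operatorname{span}(Z_1,\dots,Z_{d-h})=W^\perp\}
\ge\frac\beta2\Bigl(\frac{\sigma(W)}{\rho(W)}\Bigr)^m\rho(W)^{d-h}
\ge\frac\beta{2e^2}\,\Theta(W)^2\rho(W)^{d-h}.
\]
The last step uses Proposition~\ref{prop:relative}, together with $m\ge320\log p$ and $\sigma(W)\ge\rho(W)$. The events on the left are disjoint for distinct $W\in\mathcal W_h$, so their probabilities sum to at most one.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
Take $d_0$ from Proposition~\ref{prop:count}, and let $T_i$ be the support of row $i$ of $A$. Each $T_i$ has $d$ elements, and each $j\in[n]$ lies in exactly $d$ of these sets. Independence of the rows, Lemma~\ref{lem:finner}, and Proposition~\ref{prop:count} give
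\begin{align*}
\mathbf E_\Xi\,|\ker_p(A\circ\Xi)|
&=\sum_{x\in\Fp^n}\prod_{i=1}^n\mathbf P\Bigl\{\sum_{j\in T_i}\xi_{ij}x_j=0\Bigr\}\\
&\le\Bigl(\sum_{y\in\Fp^d}\mathbf P\{\langle\xi,y\rangle=0\}^d\Bigr)^{n/d}
\le C_{\ref{prop:count}}^{\,n/d}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
Suppose first that $d\ge d_0$. Bertrand's postulate provides a prime $p$ satisfying \eqref{eq:prime}. Reduction modulo $p$ cannot increase the rank of an integer matrix. Hence $\rank(A\circ\Xi)\le n-k$ implies $|\ker_p(A\circ\Xi)|\ge p^k$. By Markov's inequality and Theorem~\ref{thm:kernel},
\begin{equation}\label{eq:general}
\mathbf P_\Xi\{\rank(A\circ\Xi)\le n-k\}\le C_{\ref{thm:kernel}}^{\,n/d}\,e^{-dk/1000}.
\end{equation}
Choose $n_0=n_0(\lambda)$ with $\lambda n_0\ge d_0$ and $C_{\ref{thm:kernel}}^{1/\lambda}\le e^{\lambda n_0/2000}$. For $n\ge n_0$ and $d\ge\lambda n$, the right side of \eqref{eq:general} is at most $e^{-\lambda nk/2000}$.

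Now let $n<n_0$. By Hall's theorem, the support of $A$ contains a permutation. The nonzero terms in the expansion of $\det(A\circ\Xi)$ are orthonormal functions of $\Xi$, so $\mathbf E_\Xi\det(A\circ\Xi)^2\ge1$. Some choice of signs thus gives an invertible matrix, and
\[
\mathbf P_\Xi\{\rank(A\circ\Xi)\le n-k\}\le1-2^{-n_0^2}\le\exp\bigl(-2^{-n_0^2}n_0^{-2}\,nk\bigr).
\]
The theorem follows with $c_{\ref{thm:rank}}:=\min\{\lambda/2000,\ 2^{-n_0^2}n_0^{-2}\}$.
\end{proof}

\begin{remark}
Inequality \eqref{eq:general} does not require $d$ to be proportional to $n$. It gives the bound $e^{-dk/2000}$ for every $A\in\mathcal M_{n,d}$ as soon as $d\ge C\sqrt n$, where $C$ is an absolute constant. The order $dk$ of the exponent cannot be improved in this generality. If $A$ is block diagonal with $d\times d$ blocks and $k<d$, then $k+1$ given rows of one block of $A\circ\Xi$ coincide with probability $2^{-dk}$.
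\end{remark}

\section*{Statement on the Use of Artificial Intelligence}
This paper, including its proofs, was written by an AI system. It has not been refereed or formally verified.

\end{document}
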